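\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Similar Triangles in Three Dimensions and the Bombieri-Lang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Purdy asked how many mutually similar triangles can be spanned by $n$ points in three-dimensional space. There are examples with $\Omega(n^2)$ triangles, and the best published upper bound is $O(n^{15/7})$. We determine the correct exponent for points with coordinates in a number field, assuming the weak Bombieri-Lang conjecture, proofs of which have recently been announced. If $K\subset\R$ has degree at most $D$ over $\Q$, then $n$ points of $K^3$ span
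\[
O_{D,\epsilon}(n^{2+\epsilon})
\]
triangles similar to any given triangle. More precisely, a family of mutually similar triangles with $m$ distinct sides has $O_{D,\epsilon}(m^{1+\epsilon})$ members.

The geometric input is unconditional: the strips of hinged triangles with prescribed generic ends form varieties of general type. We also give applications to congruent triangles and to similar copies of arbitrary finite patterns.
\end{abstract}

\section{Introduction}

A basic question of discrete geometry asks how often a fixed pattern can be repeated in a finite set of points. Erd\H{o}s and Purdy \cite{EP1,EP3} posed this question for similar and for congruent triangles; see \cite[Section 6.1]{BMP} for a survey. Given a finite set $P\subset\R^3$ and a triangle $\Delta$, let $S(P,\Delta)$ be the number of triangles with vertices in $P$ that are similar to $\Delta$.

Triangles always have non-collinear vertices. We write $X\ll Y$ or $X=O(Y)$ when $X\le CY$ for a constant $C$, and subscripts list the parameters on which $C$ may depend.

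For coplanar points the order of magnitude is known. Two vertices leave only boundedly many choices for the third, so $S(P,\Delta)\ll|P|^2$, and lattice-like sets attain this bound \cite{ElekesErdos}. In space the third vertex is free to move on a circle, and the problem is to decide whether this freedom can raise the exponent. No construction with an exponent above $2$ is known.

Upper bounds have come from counting incidences between the points and these circles. The exponent $11/5$ of Akutsu, Tamaki and Tokuyama \cite{ATT} was lowered to $13/6$ by Agarwal, Apfelbaum, Purdy and Sharir \cite{AAPS}, and then to $58/27+\epsilon$ by Apfelbaum and Sharir \cite{ApS}. The published record is the following bound from \cite{SSZ}; see also \cite{SharirSolomon}.

\begin{theorem}[Sharir - Sheffer - Zahl]\label{thm:SSZ}
For every set $P$ of $n$ points in $\R^3$ and every triangle $\Delta$,
\[
S(P,\Delta)\ll n^{15/7}.
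\]
\end{theorem}

To our knowledge, nothing better has been published even for equilateral triangles and $P\subset\Q^3$. We show that over number fields the exponent $2$ follows from a standard conjecture on rational points.

\subsection{The Bombieri-Lang Conjecture and Fibred Powers}

All fields have characteristic zero, and varieties are geometrically integral. A variety is of \emph{general type} if a smooth projective model has big canonical divisor. By convention, a point is of general type.

\begin{conjecture}[Weak Bombieri-Lang]\label{conj:BL}
If $V$ is a positive-dimensional variety of general type over a number field $K$, then $V(K)$ is not Zariski dense in $V$.
\end{conjecture}

Proofs of this conjecture were announced in December 2026, by Alp\"oge and a collaborator and by OpenAI \cite{OpenAI}; see \cite{Desai,Serre} for accounts. We have not verified them, so we keep Conjecture \ref{conj:BL} as an explicit hypothesis. If either proof is correct, all results below are unconditional.

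Caporaso, Harris and Mazur \cite{CHM} showed that Conjecture \ref{conj:BL} gives a uniform bound for the number of rational points on curves of a fixed genus $g\ge2$. Their geometric tool was extended to all dimensions in \cite[Theorem 0.1]{Abramovich}.

\begin{theorem}[Abramovich]\label{thm:Abr}
Let $X\to B$ be a smooth projective family of positive-dimensional complex varieties of general type, with $B$ irreducible. Then for some $m\ge1$ the fibred power $X^m_B$ admits a dominant rational map to a positive-dimensional variety of general type.
\end{theorem}

If the family is defined over $\Q$, then by spreading out and specialising we may take the map and its target to be defined over a number field.

In combinatorics, uniform bounds for rational points have been played against lower bounds for the number of small configurations by Cilleruelo and Granville \cite{CG}, Alon, Angel, Benjamini and Lubetzky \cite{AABL}, Shkredov and Solymosi \cite{ShS}, and Makhul, Roche-Newton, Stevens and Warren \cite{MRSW}. We use the same technique. The auxiliary varieties in those works are curves. Ours have arbitrarily large dimension, which is what allows us to reach the optimal exponent.

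\section{Main Results}

\subsection{An Erd\H{o}s-Purdy type theorem}

Our main theorem bounds the number of triangles almost linearly in the number of sides that they use.

\begin{theorem}\label{thm:main}
Assume Conjecture \ref{conj:BL}. Let $K\subset\R$ be a number field of degree at most $D$, and let $\epsilon>0$. Let $\cT$ be a finite set of mutually similar triangles with vertices in $K^3$, and let $m$ be the number of segments that occur as a side of a member of $\cT$. Then
\begin{equation}\label{eq:sides}
|\cT|\ll_{D,\epsilon}m^{1+\epsilon}.
\end{equation}
In particular, for every set $P$ of $n$ points in $K^3$ and every triangle $\Delta$,
\begin{equation}\label{eq:main}
S(P,\Delta)\ll_{D,\epsilon}n^{2+\epsilon}.
\end{equation}
\end{theorem}

The implied constants do not depend on the shape of the triangles or on the heights of the coordinates. The exponent in \eqref{eq:main} is optimal for every shape that occurs in $K^3$ at all, by the planar construction of Elekes and Erd\H{o}s \cite{ElekesErdos}.

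\begin{proposition}\label{prop:lower}
Let $K\subset\R$ be a number field and let $\Delta$ have vertices in $K^3$. For all large $n$ there is a set $P$ of $n$ points in $K^3$ with $S(P,\Delta)\gg_{K,\Delta}n^2$.
\end{proposition}

Theorem \ref{thm:main} does not settle the problem for arbitrary real points, since our constant depends ineffectively on $D$. This is a real restriction: the recent counterexamples to the unit distance and sum-product conjectures live in number fields of growing degree \cite{Remarks,BSSZ}.

The proof runs as follows. If every side lies in $R$ triangles, then we can walk from triangle to triangle by repeatedly turning about a side. This produces $R^k$ strips of length $k$ with a given first triangle, and they have at most $|\cT|$ possible last triangles. If $R^k$ is much larger than $|\cT|$, many strips therefore share both ends. These strips are rational points on a variety, and we show that it is of general type.

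To state this precisely, let $\kk$ be an algebraically closed field, and give $\kk^3$ the standard bilinear form $\langle\cdot,\cdot\rangle$ and cross product. Let $G=SO_3\ltimes\mathbb{G}_a^3$ be the group of rigid motions. Call a triple $(p_1,p_2,p_3)$ of points in $\kk^3$ \emph{non-degenerate} if none of the vectors
\[
p_2-p_1,\qquad p_3-p_2,\qquad p_1-p_3,\qquad \nu:=(p_2-p_1)\times(p_3-p_1)
\]
is orthogonal to itself. Every triangle with coordinates in an ordered field is non-degenerate. Extend the sequence $p_j$ to all $j\in\mathbb{Z}$ with period three. Let $H_j\subset G$ be the group of motions fixing $p_{j-2}$ and $p_{j-1}$, that is, the rotations about the side opposite to $p_j$.

\begin{theorem}\label{thm:geom}
Let $(p_1,p_2,p_3)$ be non-degenerate, let $k\ge1$, and consider
\[
\mu:H_1\times\dots\times H_k\to G,\qquad \mu(g_1,\dots,g_k)=g_1\cdots g_k.
\]
Every irreducible component of the geometric fibre of $\mu$ over the generic point of its image is of general type.
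\end{theorem}

Theorem \ref{thm:geom} is unconditional. In kinematic terms, the fibres are configuration spaces of closed chains with revolute joints. For one-dimensional configuration spaces, the points at infinity are the \emph{bonds} of Heged\"us, Schicho and Schr\"ocker \cite{HSS}. Our proof examines their analogues in higher dimension.

\subsection{Applications: Repeated Patterns}

The bound \eqref{eq:main} extends from triangles to all patterns.

\begin{corollary}\label{cor:patterns}
Assume Conjecture \ref{conj:BL}, let $K\subset\R$ be a number field of degree at most $D$, and let $\Pi\subset\R^3$ be finite. Any set of $n$ points in $K^3$ has $O_{D,\epsilon}(n^{2+\epsilon})$ subsets similar to $\Pi$.
\end{corollary}

Agarwal and Sharir \cite{AgS} proved that $n$ points in $\R^3$ span $O_\epsilon(n^{5/3+\epsilon})$ mutually congruent triangles. Let $u(n)$ be the maximum number of unit distances among $n$ points in $\R^3$. Zahl \cite{Zahl} proved that $u(n)\ll_\epsilon n^{295/197+\epsilon}$. The bound \eqref{eq:sides} transfers any such estimate from segments to triangles.

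\begin{corollary}\label{cor:congruent}
Assume Conjecture \ref{conj:BL}, and let $K\subset\R$ be a number field of degree at most $D$. Any set of $n$ points in $K^3$ spans $O_{D,\epsilon}(u(n)^{1+\epsilon})$ triangles congruent to a given triangle. In particular, it spans $O_{D,\epsilon}(n^{295/197+\epsilon})$ of them.
\end{corollary}

Finally, the uniformity of Theorem \ref{thm:main} lets us admit transcendental coordinates. The next statement covers every finitely generated subfield of $\R$.

\begin{corollary}\label{cor:fg}
Theorem \ref{thm:main} and Corollaries \ref{cor:patterns} and \ref{cor:congruent} remain true, with the same constants, for every field $K\subset\R$ of degree at most $D$ over a purely transcendental extension of $\Q$.
\end{corollary}

\section{Proof of Theorem \ref{thm:geom}}

We construct a top-degree differential form on the fibre which is regular everywhere and vanishes along every divisor at infinity.

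\subsection{Coordinates}

Put $u_j=p_{j-1}-p_{j-2}$. The plane $u_j^\perp$ is non-degenerate, so it has a basis $e_j^+,e_j^-$ of isotropic vectors. The linear part $A_j$ of an element $g_j\in H_j$ satisfies
\[
A_ju_j=u_j,\qquad A_je_j^{\pm}=t_j^{\pm1}e_j^{\pm},
\]
and the coordinate $t_j$ identifies $H_j$ with $\mathbb{G}_m$. We record two facts.
\begin{itemize}
\item[(a)] We have $\nu=\alpha_je_j^++\beta_je_j^-$ with $\alpha_j\beta_j\neq0$. Indeed, $\nu$ lies in $u_j^\perp$ and is not isotropic.
\item[(b)] For every choice of signs, $\langle e_j^{\pm},e_{j+1}^{\pm}\rangle\neq0$. Otherwise these two isotropic vectors would be parallel, since a non-degenerate three-dimensional space has no totally isotropic plane. They would then be orthogonal to both $u_j$ and $u_{j+1}$, and so parallel to $\nu$, which is not isotropic.
\end{itemize}

Let $M=\kk(t_1,\dots,t_k)$, and regard each $g_j$ as an element of $G(M)$. Put
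\[
\gamma_0=1,\qquad \gamma_j=g_1\cdots g_j,\qquad g=\gamma_k.
\]
Define points $x_j\in M^3$ by $x_j=p_j$ for $-2\le j\le0$, and $x_j=\gamma_jp_j$ for $1\le j\le k$. Since $g_{j+1}$ and $g_{j+2}$ fix $p_j$, we have
\begin{equation}\label{eq:frames}
\gamma_j(p_{j-2},p_{j-1},p_j)=(x_{j-2},x_{j-1},x_j)\qquad(0\le j\le k).
\end{equation}

The Lie algebra $\fg$ of $G$ consists of the vector fields $y\mapsto a\times y+b$. We call $a$ the \emph{angular part}. Writing elements of $G$ as $4\times4$ matrices, define
\[
\rho(\partial)=(\partial g)g^{-1}\in\fg(M)
\]
for each $\kk$-derivation $\partial$ of $M$. The map $\rho$ is $M$-linear. Put $\theta_j=t_j\,\partial/\partial t_j$ and $\xi_j=\rho(\theta_j)$. Then $\xi_j$ is the conjugate by $\gamma_{j-1}$ of $(\theta_jg_j)g_j^{-1}$, which is a non-zero constant element of the Lie algebra of $H_j$. By \eqref{eq:frames}, there is $c_j\in\kk^\times$ such that
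\begin{equation}\label{eq:axis}
\xi_j(y)=c_j\,(x_{j-1}-x_{j-2})\times(y-x_{j-2}).
\end{equation}

\subsection{A differential form}

Let $B$ be the algebraic closure in $M$ of the field generated over $\kk$ by the entries of $g$. Let $V$ be a smooth projective variety over $B$ with function field $M$, chosen so that $(t_1,\dots,t_k):V\to(\mathbb{P}^1_B)^k$ is a morphism. Up to conjugation and extension of scalars, each component in the theorem is birational to $V$. It therefore suffices to show that $K_V$ is big, and we may assume that $\dim V>0$.

Choose a transcendence basis $b_1,\dots,b_r$ of $B$ over $\kk$. Define a rational top-degree form $\omega$ on $V$ by
\[
\eta:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}=\omega\wedge db_1\wedge\dots\wedge db_r.
\]

Fix a prime divisor $E\subset V$, with local ring $\cO\supset B$, valuation $v$ and uniformiser $\pi$. We say that $E$ is \emph{at infinity} if $v(t_j)\neq0$ for some $j$. A vector, motion or vector field is \emph{integral} if it is defined over $\cO$.

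Choose $y_2,\dots,y_k\in\cO$, the last $r$ of them being $b_1,\dots,b_r$, whose residues form a transcendence basis of the residue field over $\kk$. Then $d\pi,dy_2,\dots,dy_k$ is a basis of $\Omega_{\cO/\kk}$, and its first $k-r$ members give a basis of $\Omega_{\cO/B}$. Let $\cD$ be the $\cO$-module spanned by the derivations
\[
\pi\frac{\partial}{\partial\pi},\quad\frac{\partial}{\partial y_2},\quad\dots,\quad\frac{\partial}{\partial y_k}.
\]
Each $\partial\in\cD$ maps $\cO$ to $\cO$ and $\pi$ into $\pi\cO$. Hence
\begin{equation}\label{eq:log}
\partial f\in f\cO\qquad\text{for all }\partial\in\cD,\ f\in M.
\end{equation}
Since $\partial=\sum_j(\partial t_j/t_j)\theta_j$, it follows that
\[
\cD\subset\cD_0:=\cO\theta_1\oplus\dots\oplus\cO\theta_k.
\]
Let $\ell(E)$ be the length of $\cD_0/\cD$. Evaluating $\eta$ on the above basis of $\cD$ shows that
\[
\eta=h\,\frac{d\pi}{\pi}\wedge dy_2\wedge\dots\wedge dy_k\qquad\text{with }v(h)=\ell(E).
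\]
Consequently
\begin{equation}\label{eq:order}
\operatorname{ord}_E(\omega)=\ell(E)-1.
\end{equation}
If $E$ is not at infinity, then every $dt_j/t_j$ lies in $\Omega_{\cO/\kk}$. In that case $h/\pi\in\cO$, and $\omega$ is regular along $E$.

\subsection{Divisors at infinity}

\begin{lemma}\label{lem:two}
If $E$ is at infinity, then $\ell(E)\ge2$.
\end{lemma}

\begin{proof}
We have $g\in G(B)\subset G(\cO)$, so $\rho(\cD)\subset\fg(\cO)$. Thus $\rho$ induces an $\cO$-linear map
\[
\cD_0/\cD\to\fg(M)/\fg(\cO).
\]

By \eqref{eq:frames}, the motion $\gamma_j$ is integral if and only if $x_{j-2},x_{j-1},x_j$ are integral. Indeed, its linear part is determined by the images of the constant basis $u_j,u_{j+1},\nu$, and it preserves cross products. Also, $g_j$ is integral if and only if $t_j$ is a unit.

As $E$ is at infinity, some $\gamma_j$ is not integral, and so some $x_j$ is not integral. Let $i$ and $i'$ be the least and greatest indices of non-integral points $x_j$. Since $\gamma_0$ and $\gamma_k$ are integral, we have $1\le i\le i'\le k-3$. By \eqref{eq:axis}, the angular parts of $\xi_{i+1}$ and $\xi_{i'+2}$ are non-zero constant multiples of $x_i-x_{i-1}$ and $x_{i'+1}-x_{i'}$. Neither vector is integral. Therefore
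\begin{equation}\label{eq:notinD}
\theta_{i+1}\notin\cD\qquad\text{and}\qquad\theta_{i'+2}\notin\cD.
\end{equation}
In particular $\ell(E)\ge1$.

Suppose that $\ell(E)=1$. Then $\theta_{i+1}$ generates $\cD_0/\cD$, so $\xi_{i+2}-c\,\xi_{i+1}$ is integral for some $c\in\cO$. Evaluate this vector field at the integral point $x_{i-1}$, where $\xi_{i+1}$ vanishes. By \eqref{eq:axis} and \eqref{eq:frames}, we find that
\[
(x_{i+1}-x_i)\times(x_{i-1}-x_i)=A_1\cdots A_{i+1}\nu
\]
is integral. Since $\gamma_{i-1}\in G(\cO)$, the vector $A_iA_{i+1}\nu$ is integral too.

The motion $\gamma_i$ is not integral, so $t_i$ is not a unit. Hence one of the vectors $e\in\{e_i^+,e_i^-\}$ satisfies $A_i^{-1}e=se$ with $v(s)<0$. Write $t=t_{i+1}$. By (a) and (b),
\[
\langle e,A_iA_{i+1}\nu\rangle=s\,\langle e,A_{i+1}\nu\rangle=s\,(\alpha t+\beta t^{-1})
\]
for some $\alpha,\beta\in\kk^\times$. The left side lies in $\cO$, so $v(\alpha t+\beta t^{-1})>0$. This forces $t$ to be a unit with $t^2\equiv-\beta/\alpha\pmod\pi$. Thus $t\equiv\lambda\pmod\pi$ for some $\lambda\in\kk^\times$.

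Now \eqref{eq:log} gives $\partial t=\partial(t-\lambda)\in\pi\cO$ for every $\partial\in\cD$. Hence
\[
\cD\subset\pi\cO\theta_{i+1}\oplus\bigoplus_{j\neq i+1}\cO\theta_j.
\]
Both modules have colength one in $\cD_0$, so they are equal. As $i'+2\neq i+1$, this gives $\theta_{i'+2}\in\cD$, contradicting \eqref{eq:notinD}.
\end{proof}

By \eqref{eq:order} and Lemma \ref{lem:two}, the canonical divisor $\operatorname{div}(\omega)$ is effective, and its support contains every divisor at infinity. Let $N$ be the sum of the polar divisors of $t_1,\dots,t_k$ on $V$. It is the pullback of an ample divisor under the morphism $V\to(\mathbb{P}^1_B)^k$, which is birational onto its image, so $N$ is big. Since $N$ is supported at infinity, some positive multiple of $\operatorname{div}(\omega)$ is at least $N$. Hence $K_V$ is big. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Uniformity}

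The first lemma is standard. A point of a variety $V$ over $L$, with coordinates in an extension of $L$, is \emph{generic over $L$} if it lies on no proper closed subset defined over $L$.

\begin{lemma}\label{lem:generic}
Let $V$ be a variety of general type over $L$, and let $L'\supset L$ be algebraically closed. If a subvariety $W\subset V_{L'}$ contains an $L'$-point that is generic over $L$, then $W$ is of general type.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed and that $\dim W<\dim V$. Spread $W$ out to a family $\cW\subset S\times V$ over a quasi-projective $L$-variety $S$, so that $W$ is a base change of its generic fibre. The hypothesis implies that $\cW\to V$ is dominant.

After extending $L$, replace $S$ by a generic linear section of dimension $\dim V-\dim W$. This changes the geometric generic fibre only by an extension of scalars, and it makes $\cW\to V$ dominant and generically finite. Hence $\cW$ is of general type. By Iitaka's easy addition theorem, so is its geometric generic fibre.
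\end{proof}

We also use a theorem of Viehweg \cite[Satz III]{Viehweg}: if $X\dashrightarrow Y$ is dominant, and $Y$ and the components of the geometric generic fibre are of general type, then $X$ is of general type.

Fix a non-principal ultrafilter on $\mathbb{N}$, and let $\Q^*$ be the corresponding ultrapower of $\Q$. The next lemma packages the uniformity arguments of \cite{CHM,AV,Pacelli} in the form that we need.

\begin{lemma}\label{lem:ultra}
Assume Conjecture \ref{conj:BL}. Let $F$ be a finite extension of $\Q^*$, and let $V$ be a positive-dimensional variety of general type over $F$. Then $V(F)$ is not Zariski dense in $V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is smooth and projective. Suppose that $V(F)$ is dense.

First let $F=\Q^*$. Then $V$ is defined over a finitely generated subfield of $\Q^*$. Since $\Q$ is algebraically closed in $\Q^*$, this subfield is the function field of a variety $B$ over $\Q$. After shrinking $B$, the variety $V$ comes from the generic fibre of a smooth projective family $X\to B$ of varieties of general type.

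Take $m$ as in Theorem \ref{thm:Abr}, and let $Y$ be any proper closed subset of $X^m_B$ defined over $\Q$. It cuts out a proper closed subset of $V^m$. As $V^m(\Q^*)$ is dense, $X^m_B\setminus Y$ has a $\Q^*$-point, and by \L o\'s's theorem it has a $\Q$-point. Thus $X^m_B(\Q)$ is Zariski dense. Its image under the map of Theorem \ref{thm:Abr} contradicts Conjecture \ref{conj:BL}.

For general $F$, let $Z$ be the Weil restriction of $V$ to $\Q^*$, so that $Z(\Q^*)=V(F)$. Over $\overline F$, the variety $Z$ is the product $V_1\times\dots\times V_d$ of the conjugates of $V=V_1$. Some irreducible component $W$ of the closure of $Z(\Q^*)$ dominates $V_1$. It has dense $\Q^*$-points, so it is geometrically integral. By Galois conjugation it dominates every $V_j$.

Let $W_j$ be the image of $W$ in $V_1\times\dots\times V_j$. The components of the geometric generic fibre of $W_j\to W_{j-1}$ are subvarieties of $V_j$ containing a point generic over $\overline F$. They are of general type by Lemma \ref{lem:generic}. Induction and Viehweg's theorem show that $W=W_d$ is of general type. It has positive dimension, which contradicts the first case.
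\end{proof}

\subsection{Counting strips}

A \emph{labelled triangle} is an ordered triple of non-collinear points, and similarities between labelled triangles are required to respect the order. The \emph{$a$th side} of a labelled triangle consists of the index $a\in\{1,2,3\}$ together with the ordered pair obtained by deleting the $a$th vertex.

\begin{proposition}\label{prop:rich}
Assume Conjecture \ref{conj:BL}, and let $D,k\ge1$. Let $K\subset\R$ be a number field of degree at most $D$, and let $\cT$ be a non-empty finite set of mutually similar labelled triangles in $K^3$. Let $R$ be a positive integer such that each side of each member of $\cT$ belongs to at least $R$ members. Then
\[
R^k\ll_{D,k}|\cT|.
\]
\end{proposition}

\begin{proof}
For each side, select exactly $R$ members of $\cT$ containing it. Fix $\tau_0=(p_1,p_2,p_3)\in\cT$. A \emph{strip} is a sequence $\tau_0,\tau_1,\dots,\tau_k$ in which $\tau_j$ is one of the triangles selected for the $a$th side of $\tau_{j-1}$, where $a\equiv j\pmod3$. There are $R^k$ strips.

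Two similar labelled triangles with a common side are congruent. Hence there is a unique rigid motion $\gamma_j$ with $\gamma_j\tau_0=\tau_j$. It is defined over $K$, because its linear part sends two side vectors of $\tau_0$ and their cross product to the corresponding vectors of $\tau_j$. Moreover, $g_j=\gamma_{j-1}^{-1}\gamma_j$ lies in $H_j(K)$. We may therefore identify the strips with $R^k$ distinct $K$-points of
\[
X=H_1\times\dots\times H_k.
\]
Since $\mu(g_1,\dots,g_k)=\gamma_k$ is determined by $\tau_k$, the map $\mu$ takes at most $|\cT|$ values on strips.

The strips are not concentrated on any hypersurface of small degree. To see this, note that $H_j$ is a smooth conic in the space of matrices. Indeed, the rotations about the direction $u_j$ have linear parts
\[
y\mapsto y+s\,u_j\times y+r\,u_j\times(u_j\times y),\qquad s^2+\langle u_j,u_j\rangle r^2=2r,
\]
and their translation parts are also affine functions of $(r,s)$. Let $f$ be a polynomial of degree at most $e$ in the matrix entries, not identically zero on $X$. Suppose that $f$ is still not identically zero after $g_1,\dots,g_{j-1}$ have been fixed. By B\'ezout's theorem, at most $2e$ values of $g_j$ make it identically zero in the remaining variables. Summing over $j$, we obtain
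\begin{equation}\label{eq:SZ}
|\{\text{strips on which }f\text{ vanishes}\}|\le2ek\,R^{k-1}.
\end{equation}

Now suppose that the proposition fails for some $D$ and $k$. Then there are examples $(K_n,\cT_n,R_n)$ with $R_n^k/|\cT_n|\to\infty$, and in particular $R_n\to\infty$. The ultraproduct $F$ of the fields $K_n$ is an ordered field of degree at most $D$ over $\Q^*$. The initial triangles define a non-degenerate triple of points in $F^3$. Let $L\subset F$ be the countable field generated by its coordinates, and from now on let $X$ and $\mu$ be the variety and the map over $L$ attached to this triple.

Enumerate the polynomials over $L$ that are not identically zero on $X$ as $f_1,f_2,\dots$, and fix $q\ge1$. The product $f_1\cdots f_q$ is not identically zero on $X$. By \L o\'s's theorem, it is represented by a sequence of polynomials of bounded degree, almost all of which satisfy the hypothesis of \eqref{eq:SZ}. For almost all $n$, therefore, at least $R_n^k/2$ strips avoid the zero set of the $n$th polynomial. Since $R_n^k/|\cT_n|\to\infty$, we can choose $q$ of these strips on which $\mu$ takes the same value. Thus $X(F)$ contains $q$ distinct points in one fibre of $\mu$, none of which is a zero of any of $f_1,\dots,f_q$.

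This holds for every $q$, and $F$ is $\aleph_1$-saturated. Hence there is an infinite set $\Sigma\subset X(F)$, all of whose points are generic over $L$ and have the same image $g$ under $\mu$.

Let $W$ be a positive-dimensional irreducible component of the Zariski closure of $\Sigma$ in $X_F$. Its $F$-points are dense, so it is geometrically integral. It contains some $z\in\Sigma$. As $z$ is generic over $L$, the point $g=\mu(z)$ is generic over $L$ in the closure $Y$ of the image of $\mu$.

Let $V$ be a geometric component of $\mu^{-1}(g)$ containing $W$. It is defined over $\overline{L(g)}$, and it is of general type by Theorem \ref{thm:geom}. Furthermore,
\[
\operatorname{trdeg}_{L(g)}L(z)=k-\dim Y=\dim V,
\]
so $z$ is a generic point of $V$ over $\overline{L(g)}$. By Lemma \ref{lem:generic}, the variety $W$ is of general type. Since $W(F)$ is dense, this contradicts Lemma \ref{lem:ultra}.
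\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\cT$ is non-empty. Label each member once, in such a way that the resulting labelled triangles are mutually similar. They have at most $6m$ sides in the labelled sense.

Whenever a side belongs to at least one but fewer than $|\cT|/(6m)$ of the remaining triangles, delete all triangles containing it. Each side is treated at most once, so fewer than $|\cT|$ triangles are deleted in total. Proposition \ref{prop:rich} applies to the remaining family with $R=\lceil|\cT|/(6m)\rceil$, and gives
\[
\left(\frac{|\cT|}{6m}\right)^k\ll_{D,k}|\cT|.
\]
Hence $|\cT|\ll_{D,k}m^{1+1/(k-1)}$ for every $k\ge2$, which proves \eqref{eq:sides}. The bound \eqref{eq:main} follows because $m\le n^2$.
\end{proof}

\section{Proofs of the lower bound and the applications}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Translate $\Delta$ so that its vertices are $0,u,w\in K^3$. Identify the plane $\R u+\R w$ with $\mathbb{C}$ by a linear similarity sending $u$ to $1$, and let $\zeta$ be the image of $w$. Both
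\[
\zeta+\bar\zeta=\frac{2\langle u,w\rangle}{\langle u,u\rangle}\qquad\text{and}\qquad\zeta\bar\zeta=\frac{\langle w,w\rangle}{\langle u,u\rangle}
\]
lie in $K$. So $K'=K+K\zeta$ is a number field, and its elements correspond to points of $K^3$.

Fix an integral basis of $K'$, and let $B_N$ be the set of algebraic integers of $K'$ whose coordinates in this basis are at most $N$ in absolute value. Choose a positive integer $h$ such that $h\zeta$ is an algebraic integer. For distinct $y,z\in B_N$, the triangle
\[
\bigl(hy,\ hz,\ hy+h\zeta(z-y)\bigr)
\]
is similar to $\Delta$. It lies in $B_{CN}$ for an integer $C$ independent of $N$. This gives $\gg_{K,\Delta}|B_{CN}|^2$ triangles. Take $N$ maximal with $|B_{CN}|\le n$, and add arbitrary points to reach size $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patterns}]
If $\Pi$ is collinear, a similar copy is determined by the images of at most two points, so there are at most $n^2$ copies. Otherwise choose a triangle $\Delta\subset\Pi$. A similarity of $\R^3$ is determined, up to two possibilities, by its restriction to $\Delta$. Hence a set $P$ contains at most $12\,S(P,\Delta)$ copies of $\Pi$, and \eqref{eq:main} applies.
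\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruent}]
The sides of mutually congruent triangles have at most three different lengths. Apply \eqref{eq:sides} with $m\le3u(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
It suffices to extend \eqref{eq:sides}, since the other statements were deduced from it. The coordinates of the vertices lie in a field $\Q(s)(\alpha)$, where $s=(s_1,\dots,s_r)$ is a tuple of algebraically independent real numbers and the real number $\alpha$ has degree at most $D$ over $\Q(s)$.

The number $\alpha$ is a simple root of its minimal polynomial $\Phi(s,Y)$. By the implicit function theorem, there are $s'\in\Q^r$ arbitrarily close to $s$ and real roots $\alpha'$ of $\Phi(s',Y)$ arbitrarily close to $\alpha$. For $s'$ close enough to $s$, the substitution $(s,\alpha)\mapsto(s',\alpha')$ defines a homomorphism from the ring generated by the coordinates to $\Q(\alpha')$. This is a real number field of degree at most $D$.

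For a sufficiently close choice, distinct vertices stay distinct and triangles stay non-collinear. Similarity of two triangles is expressed by polynomial identities with integer coefficients in their coordinates, so it is preserved as well. The new family has the same numbers of triangles and sides as the old one, and \eqref{eq:sides} applies to it.
\end{proof}

\end{document}
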